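\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\sloppy
\title{Log-concavity of the atomic length on Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
We count the elements of a finite Weyl group according to their atomic length. We prove that the resulting sequence is strictly log-concave for all but finitely many irreducible Weyl groups, and we give an asymptotic formula which is uniform from the tails to the centre. In type $A$, this shows that the distribution of Spearman's rank correlation, which is jagged for small samples, is log-concave for large ones. The same holds for all dominant weights whose labels are positive, bounded, and equal to $1$ in positive proportion. The proof superposes two random matchings and relies on Hudson's theorem on Wigner functions.
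\end{abstract}
\hrule

\section*{Introduction}

Let $W$ be an irreducible finite Weyl group. The distribution of the length function $\ell$ on $W$ is well understood: its generating function is a product of $q$-integers, and therefore has log-concave coefficients. By weighting each inversion with its height, Chapelier-Laget and Gerber \cite{CG} obtained a different statistic, the \textit{atomic length} $\sL$. It is the case $\la=\rho$ of a family $\sL_\la$ indexed by the dominant weights. Their main result, a finite counterpart of the Granville--Ono theorem on core partitions, is that $\sL$ takes every value between $0$ and $L=\sL(w_0)$ unless the rank is $2$. They ask which weights $\la$ share this property, calling them \textit{ideal}, and they propose to study the generating function of $\sL$, that is, the numbers
$$a(N)=\#\{w\in W\mid \sL(w)=N\}.$$

In type $A$ the second problem is an old one. For $w\in S_n$ we have $\sL(w)=\frac12\sum_i(w(i)-i)^2$, and $1-12\sL(w)/(n^3-n)$ is Spearman's rank correlation. Its exact distribution was tabulated for small $n$ by Kendall, Kendall and Babington Smith \cite{KKB}, and turned out to have a serrated profile. No product formula is known, and the usual algebraic proofs of unimodality \cite{Stanley} are of no help, since unimodality fails in small rank. Our main theorem shows that the irregularities eventually disappear everywhere:
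\begin{center}
for all but finitely many $W$, we have $a(N)^2>a(N-1)a(N+1)$ for all $0<N<L$.
\end{center}
In particular, the numbers $a(N)$ increase strictly up to the middle. We also determine them asymptotically. If $\beta\geq0$ is chosen so that $\sL$ has mean $N$ under the weights $e^{-\beta\sL(w)}$, and $\sigma^2$ is the corresponding variance, then
$$a(N)\sim\frac{1}{\sigma\sqrt{2\pi}}\sum_{w\in W}e^{\beta(N-\sL(w))}\qquad(N\to\infty,\ N\leq L/2),$$
uniformly in $W$. Both results are proved for $\sL_\la$ whenever the labels of $\la$ are positive and bounded, and a positive proportion of them equal $1$. All these weights are thus ideal in large rank.

\medskip

Earlier results are of three kinds. The positivity of $a(N)$ is due to Sack and \'Ulfarsson \cite{SU} in type $A$ and to \cite{CG} in general, and has been extended to other weights and to affine permutations in \cite{CGJL}. For a uniform permutation, asymptotic normality goes back to Hotelling and Pabst \cite{HP}, and bounds $n^{-5/2+o(1)}$ for the point probabilities of more general sums are given in \cite{HPZ,DNPTV}. These estimates are informative only near the centre. Finally, the weights $e^{-\beta\sL}$ define one of Mallows' ranking models \cite{Mallows}, whose partition function was determined up to a factor $e^{o(n)}$ for $\beta$ of order $n^{-2}$ by Mukherjee \cite{Mukherjee}. To our knowledge, even the unimodality of $a$ was not known.

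\medskip

Following a classical scheme \cite{OR}, we deduce log-concavity from a local limit theorem for the tilted measures. The difficulty is that these are not product measures, and that $\beta$ must range from $0$ to about $\log n$. We never compute their mean or variance. Instead, we superpose two independent elements, with atomic lengths $X$ and $X'$, and forget which is which. We show that what remains essentially determines $X+X'$, while the conditional characteristic function of $X-X'$ is essentially nonnegative. In the limit, this says that a certain Wigner function is nonnegative, and a theorem of Hudson \cite{Hudson} then forces the limit law to be Gaussian.

\medskip

Section \ref{sec_count} rewrites the atomic length as the energy of a matching and treats its small values. Section \ref{sec_random} contains the estimates for one random matching, and Section \ref{sec_pairs} the positivity statement for two. The local limit theorem is proved in Section \ref{sec_llt}, and the main results, Theorems \ref{thm_lc} and \ref{thm_asymp}, in Section \ref{sec_main}.

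\section{Counting by atomic length}\label{sec_count}

\subsection{Admissible weights}

Let $W$ have rank $r$, and let $\la=\sum_{i=1}^r m_i\omega_i$ be a dominant weight. We call the $m_i$ its \textit{labels}. The $\la$-atomic length is $\sL_\la(w)=\langle\la-w(\la),\rho^\vee\rangle$. From now on we write
$$L=\sL_\la(w_0),\qquad a(N)=\#\{w\in W\mid\sL_\la(w)=N\},\qquad Z(\beta)=\sum_Na(N)e^{-\beta N}.$$
By \cite[Section 4]{CG}, we have $a(N)=a(L-N)$, and for any reduced expression $w=s_{i_1}\cdots s_{i_p}$,
\begin{equation}\label{eq_red}
\sL_\la(w)=\sum_{k=1}^pm_{i_k}\,\mathrm{ht}\big(s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})\big).
\end{equation}

\begin{Exa}\label{exa_small}
For $\la=\rho$ and $W=S_4$, the sequence $a$ is $1,3,1,4,2,2,2,4,1,3,1$. For $W=S_5$ it is
$$1,4,3,6,7,6,4,10,6,10,6,10,6,10,4,6,7,6,3,4,1.$$
\end{Exa}

\begin{Def}
Fix $M\geq1$ and $0<\eps\leq1$. The weight $\la$ is \textit{$(M,\eps)$-admissible} if $1\leq m_i\leq M$ for all $i$, and $m_i=1$ for at least $\eps r$ indices $i$.
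\end{Def}

The weight $\rho$ is $(1,1)$-admissible. Throughout, $\la$ is $(M,\eps)$-admissible and $r$ is large, so that $W$ is of classical type. We set $n=r+1$ in type $A$ and $n=r$ otherwise. The letters $c,C$ denote positive constants depending only on $M$ and $\eps$, and limits are taken along arbitrary sequences of data with $n\to\infty$. A quantity is \textit{negligible} if it is $O(n^{-A})$ for every $A$. An event holds \textit{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

By (\ref{eq_red}) we have $\sL_\la\geq\ell$. The factorisation of the Poincar\'e polynomial therefore gives
\begin{equation}\label{eq_Z}
Z(\beta)\leq\sum_{w\in W}e^{-\beta\ell(w)}\leq(1-e^{-\beta})^{-r}\qquad(\beta>0).
\end{equation}

\subsection{Small values}

\begin{Lem}\label{lem_small}
Let $\kappa$ be the number of labels equal to $1$. For $N\leq2n^{1/4}$, we have
$$a(N)=\frac{\kappa^N}{N!}\big(1+O(N^2/n)\big).$$
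\end{Lem}

\begin{proof}
Products of $N$ distinct commuting simple reflections with label $1$ give $a(N)\geq\frac1{N!}\prod_{i<N}(\kappa-4i)$, which is the lower bound.

Conversely, $w$ factors according to the connected components of its support, and $\sL_\la$ is additive on this factorisation. An element with connected support and atomic length $j$ has length at most $j$, and lies in one of $r$ parabolic subgroups of rank at most $2j+2$. By (\ref{eq_Z}) for these subgroups, there are at most $nC^j$ such elements. For $j=1$ there are exactly $\kappa$. Hence $a(N)$ is at most the coefficient of $z^N$ in $\exp(\kappa z+n\sum_{j\geq2}C^jz^j)$. Since $\kappa^{N-k}/(N-k)!\leq(N/\kappa)^k\kappa^N/N!$, we get
$$a(N)\leq\frac{\kappa^N}{N!}\exp\Big(n\sum_{j\geq2}(CN/\kappa)^j\Big)=\frac{\kappa^N}{N!}e^{O(N^2/n)}.\qedhere$$
\end{proof}

\subsection{Weyl group elements as matchings}

We use the standard coordinates on $\R^n$, in increasing order. Then $\rho^\vee=(x_1,\dots,x_n)$ and $\la=(y_1,\dots,y_n)$ satisfy
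$$x_{i+1}-x_i=1,\qquad y_{i+1}-y_i\in\{1,\dots,M\}.$$
In type $D$ we have $x_1=0$. We may thus replace $y_1$ by $|y_1|$, and $W$ by the group of all signed permutations, which only multiplies every $a(N)$ by $2$. With this convention, $0\leq x_1\leq1$ and $0\leq y_1\leq M$ in types $B$, $C$ and $D$. We say that $i$ is a \textit{unit index} if $y_{i+1}-y_i=1$. There are at least $\eps r-2$ of them.

An \textit{edge} is a triple $(i,j,s)$ consisting of a \textit{row} $i$ and a \textit{column} $j$ in $\{1,\dots,n\}$, and a sign $s=\pm1$. In type $A$, only $s=1$ is allowed. A \textit{matching} is a family of edges $(i,\pi(i),s_i)_i$ where $\pi\in S_n$, and we denote it simply by $\pi$. Let $y(\cdot)$ be the piecewise linear function with $y(j)=y_j$. The \textit{energy} of an edge is
$$\Phi(i,j,s)=\int_j^i\big(y(t)-y_j\big)\,dt+(1-s)x_iy_j.$$
Summing over the edges of a matching, we find
$$X(\pi):=\sum_i\Phi(i,\pi(i),s_i)=\sum_ix_i\big(y_i-s_iy_{\pi(i)}\big),$$
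which is the atomic length of the corresponding group element. Note that $X\leq Cn^3$, and that
\begin{equation}\label{eq_Phi}
\tfrac12(i-j)^2\leq\Phi(i,j,1)\leq\tfrac M2(i-j)^2,\qquad\Phi(i,j,-1)\geq\Phi(i,j,1).
\end{equation}

\section{Random matchings}\label{sec_random}

Until the end of Section \ref{sec_llt}, we assume that
$$0\leq\beta\leq\tfrac45\log n,$$
and $\pi$ is a random matching with probability proportional to $e^{-\beta X(\pi)}$. Thus
$$\P(X=N)=a(N)e^{-\beta N}/Z(\beta).$$
We set
$$\phi(t)=\E e^{\ii tX},\qquad b=\min\big(n,\lceil\beta^{-1/2}\rceil\big),\qquad R=b\log n,$$
with $b=n$ if $\beta=0$. The number $b$ is the typical size of $|\pi(i)-i|$. We have $\beta b^2\geq1$ if $b<n$, and $\beta b^2\leq4$ if $\beta\leq1$.

\subsection{Switches}

Given the permutation underlying $\pi$, the signs are independent, and an edge $(i,j)$ is negative with probability at most $\min(\frac12,e^{-2\beta x_iy_j})$. Summing over the signs multiplies the weight $e^{-\beta\Phi(i,j,1)}$ of each edge by a factor between $1$ and $2$. Consequently, the \textit{switch} which replaces $(i,j'),(i',j)$ by $(i,j),(i',j')$ multiplies the probability of the underlying permutation by at least
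\begin{equation}\label{eq_switch}
\tfrac14\exp\big(-\beta(i-i')(y_{j'}-y_j)\big).
\end{equation}
This is at least $\frac14$ when the two original edges form an inversion.

We call $\pi$ \textit{tame} if all its edges satisfy $|i-j|\leq R$, and all its negative edges satisfy $i,j\leq3R$. For an edge of a tame matching and $|i-i'|\leq R$, we have
\begin{equation}\label{eq_tame}
\Phi(i,j,s)\leq CR^2,\qquad|\Phi(i',j,s)-\Phi(i,j,s)|\leq CR\,|i-i'|.
\end{equation}

\begin{Lem}\label{lem_tame}
The matching $\pi$ is tame w.o.p.
\end{Lem}

\begin{proof}
We may assume $b<n$, so that $\beta R^2\geq\log^2n$. If $\pi(i)=j\neq i$, some other edge crosses the point $(i+j)/2$ in the opposite direction. By (\ref{eq_switch}), switching the two edges multiplies the probability by at least $\frac14e^{\beta(i-j)^2/4}$, and each permutation is obtained at most $n$ times. So $\P(\pi(i)=j)\leq4ne^{-\beta(i-j)^2/4}$, which is negligible if $|i-j|>R$. An edge with $i,j>R+1$ is negative with probability at most $e^{-2\beta R^2}$, which is negligible too.
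\end{proof}

For a set $I$ of rows and a set $J$ of columns, let $e(I,J)$ be the number of edges of $\pi$ between them.

\begin{Lem}\label{lem_switch}
Let $I,I'$ be disjoint sets of rows and $J,J'$ disjoint sets of columns, each of size at most $b$. Assume that $\beta(i-i')(y_{j'}-y_j)\leq1$ on $I\times I'\times J\times J'$. Let $0<u\leq b$ and $k=\lfloor u^2/200b\rfloor$. Then
$$\P\big(e(I,J')\geq u,\ e(I',J)\geq u,\ e(I,J)\leq k\big)\leq2^{-k}.$$
\end{Lem}

\begin{proof}
Let $A_p$ be the event that $e(I,J')\geq u-p$, $e(I',J)\geq u-p$ and $e(I,J)\leq k+p$. For $p<k$, each permutation in $A_p$ admits at least $u^2/4$ switches leading to $A_{p+1}$. Each permutation in $A_{p+1}$ is obtained at most $2kb$ times. By (\ref{eq_switch}),
$$\P(A_{p+1})\geq\frac{u^2}{32e\,kb}\,\P(A_p)\geq2\,\P(A_p).\qedhere$$
\end{proof}

\subsection{The characteristic function away from the origin}

We write $\|\xi\|$ for the distance from $\xi$ to the nearest integer.

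\begin{Lem}\label{lem_pairs}
Let $\gamma>0$, and let $B$ be large in terms of $\gamma$ and $M$. Let $U$ be a set of at most $2B$ real numbers, with integer differences and diameter at most $2MB$. Assume that at least $\gamma B$ elements $u\in U$ satisfy $u+1\in U$. If $u,u'$ are independent and uniform in $U$, then for all $\xi\in\R$,
$$\E\|\xi(u-u')\|^2\geq c(\gamma,M)\min(1,B^2\|\xi\|^2).$$
\end{Lem}

\begin{proof}
Let $\gamma'>0$ be small in terms of $\gamma$ and $M$. The inequality $\|\xi\|\leq\|\xi(u+1-u')\|+\|\xi(u-u')\|$ gives the lower bound $c\|\xi\|^2$, which suffices if $\|\xi\|\geq\gamma'$. If $0<\|\xi\|<\gamma'$, put $\varrho=\gamma'\min(1,B\|\xi\|)$. For fixed $u'$, the number of $u$ with $\|\xi(u-u')\|\leq\varrho$ is at most
$$(2MB\|\xi\|+2)(2\varrho/\|\xi\|+1)\leq(6M+4)\gamma'B+2\leq|U|/2.$$
The expectation is then at least $\varrho^2/2$.
\end{proof}

The next proof conditions on all but some disjoint local rearrangements, as is done for uniform permutations in \cite{HPZ}.

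\begin{Prop}\label{prop_fourier}
For $|t|\leq\pi$, we have
$$|\phi(t)|\leq\exp\big(-cne^{-\beta}\min(1,b^4t^2)\big)+e^{-cn}.$$
\end{Prop}

\begin{proof}
We use the inequality $\P(X\geq v)\leq e^{-\beta v/2}Z(\beta/2)/Z(\beta)$. Together with (\ref{eq_Z}), it provides a constant $\beta_0\geq1$ such that $\P(X\geq\eps n/20)\leq e^{-n}$ for $\beta\geq\beta_0$.

\smallskip
(1) \textit{Assume $\beta\geq\beta_0$}, so that $b=1$. Fix at least $\eps n/3$ disjoint pairs $\{i,i+1\}$ where $i$ is a unit index. At most $2X+1$ rows carry an edge other than $(i,i,1)$. So, with probability at least $1-e^{-n}$, at least $\eps n/5$ of our pairs are matched onto themselves by positive edges. Condition on the set of such pairs and on all the other edges. Each of these pairs is then transposed independently, with odds $e^{-\beta}$, and this adds $1$ to $X$. Each therefore contributes a factor $|1+e^{-\beta+\ii t}|/(1+e^{-\beta})\leq\exp(-ce^{-\beta}t^2)$, and the claim follows.

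\smallskip
(2) \textit{Assume $\beta\leq\beta_0$}, so that $\beta b^2\leq C$. We first show that, with probability at least $1-e^{-n}$,
\begin{equation}\label{eq_energy}
\sum_i(\pi(i)-i)^2\leq2X\leq Cnb^2.
\end{equation}
This is trivial if $b=n$. Otherwise, (\ref{eq_Phi}) gives $Z(\beta/2)\leq(Cb)^n$. The permutations preserving a fixed partition into intervals of length between $b/2$ and $b$ give $Z(\beta)\geq(cb)^n$. This proves (\ref{eq_energy}).

Let $K$ be a large integer constant and $B=\min(n,Kb)$. Partition $\{1,\dots,n\}$ into \textit{blocks}, which are intervals of length in $[B,2B)$. Under (\ref{eq_energy}), at most $Cn/\sqrt K$ edges leave their block, since such an edge is either longer than $\sqrt Kb$ or starts within that distance of a boundary. Hence, for $K$ large, there are at least $\eps n/2$ unit indices $i$ such that $i$ and $i+1$ lie in one block, and rows $i,i+1$ and columns $i,i+1$ are all matched inside that block. Call such an index \textit{good} if, moreover, the edges involved are positive. Given the underlying permutation, this has probability at least $1/16$, and each sign affects at most four indices. By the bounded differences inequality, there are at least $\eps n/40$ good indices with probability at least $1-e^{-cn}$. In that case at least $\gamma n/B$ blocks contain at least $\gamma B$ good indices, where $\gamma=\eps/200$.

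Independently of $\pi$, draw successively in each block $\lceil\gamma B/20\rceil$ sets $S=\{p_1,p_2,p_3,p_4\}$. Here $p_1,\dots,p_4$ are independent and uniform among the rows of the block that belong to no earlier set. Call a row \textit{internal} if its edge is positive and stays in its block, and call $S$ internal if all its rows are.

Condition on the sets $S$, on the signed columns matched to each of them, and on the remaining edges. The arrangements inside the different sets are then independent. If $S$ is internal, each of its arrangements has probability at least $c$, because $\beta B^2\leq C$. Moreover,
$$d_S=(p_1-p_2)(y_{\pi(p_3)}-y_{\pi(p_4)})$$
is the difference between the energies of two of these arrangements. Putting $\theta=t/2\pi$, we obtain
\begin{equation}\label{eq_dS}
|\phi(t)|\leq\E\exp\Big(-c\sum_{S\text{ internal}}\|\theta d_S\|^2\Big).
\end{equation}

Now fix $\pi$ and a block with at least $\gamma B$ good indices, and reveal the sets one by one. At each stage at most $\gamma B/4$ rows have been used. Thus the set $U$ of unused internal rows, and the set $V=\{y_{\pi(p)}\mid p\in U\}$, both satisfy the hypotheses of Lemma \ref{lem_pairs} with $\gamma/2$ in place of $\gamma$. The next set $S$ is internal with probability at least $c$. Given that it is, $p_1,p_2$ are uniform in $U$, and $v=y_{\pi(p_3)}$, $v'=y_{\pi(p_4)}$ are uniform in $V$, all four being independent. The lemma for $U$ gives
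$$\E\|\theta d_S\|^2\geq c\,\E\min\big(1,B^2\|\theta(v-v')\|^2\big).$$
If $|\theta|\geq1/(4MB)$, the right-hand side is at least $c\,\E\|\theta(v-v')\|^2$, which is bounded below by the lemma for $V$. Otherwise $\|\theta(v-v')\|=|\theta||v-v'|$, and $|v-v'|\geq cB$ with probability at least $\frac12$. In both cases $\E\|\theta d_S\|^2\geq c\min(1,B^4\theta^2)$. At least $cn$ sets are drawn in such blocks, and (\ref{eq_dS}) gives the result.
\end{proof}

\section{Superposing two matchings}\label{sec_pairs}

Let $\pi'$ be an independent copy of $\pi$, and $X'=X(\pi')$. We colour the edges of $\pi$ red and those of $\pi'$ blue. Observe that
\begin{equation}\label{eq_two}
\phi(u+t)\phi(u-t)=\E\,e^{\ii u(X+X')+\ii t(X-X')}.
\end{equation}
Let $t_0$ be the least $t>0$ such that $|\phi(t)|=\frac12$. It exists by Proposition \ref{prop_fourier}, and $t_0\geq cn^{-3}$ because $0\leq X\leq Cn^3$. This section is devoted to the following statement.

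\begin{Prop}\label{prop_pos}
There exist $T\in(0,1]$ and $\eta>0$, depending on $(W,\la,\beta)$, with the following properties.
\begin{enumerate}
\item[(1)] We have $T/t_0\to\infty$ and $\eta(T/t_0)^3\to0$, and $\sup_{T\leq|t|\leq\pi}|\phi(t)|$ is negligible.
\item[(2)] For each $|t|\leq T$, there is a finite positive measure $\nu_t$ on $\R$ such that
$$\Big|\phi(u+t)\phi(u-t)-\int e^{\ii uz}\,d\nu_t(z)\Big|\leq\eta\qquad\text{for all }|u|\leq T.$$
\end{enumerate}
\end{Prop}

We treat separately the cases $b\leq n^{1/100}$ and $b>n^{1/100}$.

\subsection{Short displacements}

The union of $\pi$ and $\pi'$ is a disjoint union of cycles whose edges alternate in colour. Exchanging the colours along cycles is a classical way of proving inequalities for matchings, see for instance \cite{Kratt}. We bound these cycles by uncrossing, a device which has also been used, notably by Drogin and Hern\'andez, for the cycles of a single random band permutation.

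\begin{Lem}\label{lem_cycles}
W.o.p., every cycle of $\pi\cup\pi'$ contains at most $3R^5$ rows.
\end{Lem}

\begin{proof}
We ignore the signs, and compare rows and columns through their indices. Fix a row $v$, and let $\mu$ be the largest index on its cycle. Let $z\geq v+2R$, and suppose that $\mu>z$ and that all edges have length at most $R$. Traverse the cycle starting from $v$. Let $f^+$ be the first vertex larger than $z$, and let $f^-,f$ be the two vertices preceding it, in this order. Let $g^+$ be the last vertex larger than $z$, and let $g,g^-$ be the two vertices following it, in this order. The vertices $f^-,f,g,g^-$ lie in $(z-2R,z]$, so they differ from $v$. We select two edges as follows.
\begin{itemize}
\item If $f$ and $g^+$ are both rows or both columns, take $ff^+$ and $g^+g$.
\item Otherwise $f$ and $g$ are distinct vertices of the same kind. If $g<f$, take $f^-f$ and $g^+g$. If $f<g$, take $ff^+$ and $gg^-$.
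\end{itemize}
In each case the two edges have the same colour and form an inversion. Switching them creates the edge $fg$, $f^-g$ or $fg^-$ respectively, which cuts off from the cycle of $v$ everything larger than $z$. The new pair of permutations satisfies $z-2R<\mu\leq z$, and is obtained in at most $CR^2$ ways. Put $P_z=\P(\mu>z)$. By (\ref{eq_switch}) and Lemma \ref{lem_tame}, we get $P_z\leq CR^2(P_{z-2R}-P_z)+\zeta$ with $\zeta$ negligible. Hence
$$P_z\leq(1-cR^{-2})P_{z-2R}+\zeta.$$
We iterate this $\lfloor R^4\rfloor$ times. Since $R\geq\log n$, it follows that $\mu\leq v+2R^5$ w.o.p. It remains to apply this to the smallest row of each cycle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_pos} for $b\leq n^{1/100}$]
Let $\cU$ be the union of $\pi$ and $\pi'$, with the signs retained and the colours erased. It determines $X+X'$. Given $\cU$, the cycles $\gamma$ are coloured independently and uniformly, so that $X-X'=\sum_\gamma\pm F_\gamma$ with independent uniform signs. Here $F_\gamma$ is the alternating sum of the energies along $\gamma$. Call $\cU$ good if $|F_\gamma|\leq n^{0.08}$ for all $\gamma$. This holds w.o.p., since (\ref{eq_tame}) and Lemma \ref{lem_cycles} give $|F_\gamma|\leq CR^7$.

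Take $T=n^{-0.08}$. For good $\cU$ and $|t|\leq T$, we have
$$\E\big[e^{\ii t(X-X')}\mid\cU\big]=\prod_\gamma\cos(tF_\gamma)\geq0.$$
By (\ref{eq_two}), property (2) holds with $\eta$ negligible, $\nu_t$ being the law of $X+X'$ weighted by this product and restricted to good $\cU$. Finally $ne^{-\beta}T^2\geq n^{0.04}$, so (1) follows from Proposition \ref{prop_fourier}.
\end{proof}

\subsection{Eulerian orientations}

When $b$ is large, the cycles are too long for this argument. We will cut them into short paths, whose colours are then no longer independent, but form a random Eulerian orientation. The next lemma shows that positivity survives. It starts from the standard integral formula for Eulerian orientations, as in \cite{McKay}.

We use two facts about log-concave functions. First, their marginals are log-concave \cite{Prekopa}. Second, let $V$ be a function on a convex set with Hessian at least $k$ times the identity. Then each coordinate has variance at most $1/k$ under the probability density proportional to $e^{-V}$ \cite{BL}.

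\begin{Lem}\label{lem_euler}
Let $\Gamma$ be a multigraph on $\{1,\dots,J\}$, loops being allowed, in which all degrees are even. Let $D\geq1$ and $k\geq4D^2$. Assume that
\begin{itemize}
\item for each $j<J$, at least $k$ edges join $j$ and $j+1$, and at most $m$ edges cross the gap between them;
\item each edge crosses at most $D$ gaps.
\end{itemize}
Choose an Eulerian orientation uniformly, a loop having two orientations, and let $\epsilon_e=\pm1$ record the direction of the edge $e$. Suppose that
$$\zeta:=J\pi\sqrt k\,\exp\Big(\frac{mD^2}{k}-\frac{k}{32D^2}\Big)\leq\frac1{10}.$$
Then, for all real numbers $\theta_e$ with $|\theta_e|\leq1/(4D)$, we have
$$\E\exp\Big(\ii\sum_e\epsilon_e\theta_e\Big)\geq\exp\Big(-\sum_e\theta_e^2\Big)-5\zeta.$$
\end{Lem}

\begin{proof}
Let $\epsilon_e=1$ mean that $e$ points to the right. An orientation is Eulerian if and only if the net flow across each gap is zero. Introduce a variable $\psi_j$ for each gap, and let $u_e$ be the sum of the $\psi_j$ over the gaps crossed by $e$. The expectation then equals $I(\theta)/I(0)$, where
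$$I(\theta)=\int\prod_e\cos(u_e+\theta_e)\,d\psi.$$
Each gap is crossed by an even number of edges. The integrand is thus $\pi$-periodic in each variable, and we integrate over $[-\frac\pi2,\frac\pi2]^{J-1}$.

Put $\tau=1/(2D)$. For a set $S$ of gaps, define $I_S(\theta)$ like $I(\theta)$, but delete the variables in $S$ and the edges crossing some gap in $S$, and integrate only over $|\psi_j|\leq\tau$. In this domain $|u_e+\theta_e|\leq\frac34<\frac\pi4$, so the integrand is positive and log-concave in $(\psi,\theta)$. Hence $I_S$ is log-concave. It is also even, so $I_S(\theta)\leq I_S(0)$.

If $\tau<|\psi_j|\leq\frac\pi2$, then each edge joining $j$ and $j+1$ has $|\cos(\psi_j+\theta_e)|\leq\cos(\tau/2)\leq e^{-\tau^2/8}$. Consider the region where $|\psi_j|>\tau$ exactly for $j\in S$. Its contribution to $I(\theta)$ has absolute value at most
\begin{equation}\label{eq_bad}
\big(\pi e^{-k\tau^2/8}\big)^{|S|}I_S(0).
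\end{equation}

We compare $I_S(0)$ with $I_\emptyset(0)$. Give the $\psi_j$ with $j\notin S$ the density proportional to the integrand of $I_S(0)$. Let the $\psi_j$ with $j\in S$ be independent and uniform in $[-k^{-1/2},k^{-1/2}]\subseteq[-\tau,\tau]$. The first density is even, and contains the factors $\cos^k\psi_j$. So $\E\psi_j^2\leq1/k$ for all $j$, and therefore $\E u_e^2\leq D^2/k$. At most $m|S|$ edges were deleted, and $\log\cos u\geq-u^2$ for $|u|\leq\frac\pi4$. Jensen's inequality gives
$$I_\emptyset(0)\geq\big(k^{-1/2}e^{-mD^2/k}\big)^{|S|}I_S(0).$$
Thus (\ref{eq_bad}) is at most $(\zeta/J)^{|S|}I_\emptyset(0)$. Summing over $S\neq\emptyset$, we find
$$|I(\theta)-I_\emptyset(\theta)|\leq2\zeta I_\emptyset(0).$$

Finally, $\log\cos(u+\theta)\geq\log\cos u-\theta\tan u-\theta^2$ when $u$ and $u+\theta$ lie in $[-\frac\pi4,\frac\pi4]$. Under the density defined by $I_\emptyset(0)$, each $\tan u_e$ has mean zero by symmetry. Jensen's inequality now gives $I_\emptyset(\theta)\geq\exp(-\sum\theta_e^2)I_\emptyset(0)$, and the lemma follows.
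\end{proof}

\subsection{Long displacements}

In this subsection $b>n^{1/100}$, so that $\beta b^2\leq4$. Put $\delta=10^{-5}$ and $h=\lfloor bn^{-\delta}\rfloor$. We partition $\{1,\dots,n\}$ into \textit{cells}, which are intervals of length between $h$ and $2h$, ordered from left to right.

\begin{Lem}\label{lem_res}
W.o.p., for any two consecutive cells $I$ and $I^+$, at least $bn^{-59\delta}$ columns have their red edge ending in $I$ and their blue edge ending in $I^+$.
\end{Lem}

\begin{proof}
Say that $(I,J)$ is \textit{$A$-heavy} if $e(I,J)\geq bn^{-A\delta}$. By Lemma \ref{lem_switch}, the following rule holds w.o.p., simultaneously for all cells $I,I',J,J'$ and all integers $0\leq A\leq30$.
\begin{quote}
$(*)$ Suppose that $I\leq I'$ and $J\leq J'$, or that $I\geq I'$ and $J\geq J'$. If $(I,J')$ and $(I',J)$ are $A$-heavy, then $(I,J)$ is $(2A+1)$-heavy.
\end{quote}
The cases $I=I'$ and $J=J'$ are trivial. Assume that $(*)$ holds and that $\pi$ is tame. Then the edges leaving a given cell reach at most $Cn^\delta\log n$ cells.

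We first show that $(I,I)$ is $27$-heavy for every cell $I$. By the pigeonhole principle, there are $3$-heavy pairs $(I',I)$ and $(I,J')$. We may assume $I'\neq I$, and by symmetry $I'>I$. We claim that there is a $13$-heavy pair $(I,J)$ with $J\geq I$. This is clear if $J'\geq I$, so suppose $J'<I$. The edges between $I'$ and $I$ cross the right boundary of $I$, and equally many edges cross this boundary in each direction. By the pigeonhole principle again, there is a $6$-heavy pair $(I_1,J)$ with $I_1\leq I<J$. Rule $(*)$ for $(I,J')$ and $(I_1,J)$ proves the claim. Applying $(*)$ to $(I,J)$ and $(I',I)$, we see that $(I,I)$ is $27$-heavy.

The same holds for $\pi'$. Condition on $\pi'$, and let $J=\pi'(I^+)\cap I^+$, so that w.o.p.\ $|J|\geq bn^{-27\delta}$. If $\pi$ is tame, some cell $I'$ within distance $R$ of $I^+$ is such that $(I',J)$ is $29$-heavy for $\pi$. If $I'=I$ we are done. For the other possible cells $I'$, we use Lemma \ref{lem_switch} with $J'=I$. It applies because $\beta|i-i'||y_{j'}-y_j|\leq C\beta Rh\leq1$, and it shows that $(I,J)$ is $59$-heavy w.o.p.
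\end{proof}

We now add auxiliary variables, in the manner of Edwards and Sokal \cite{ES}, which make most rows of a cell exactly interchangeable. For a cell $I$, put
$$\underline w(I,j,s)=\min_{i\in I}e^{-\beta\Phi(i,j,s)}.$$
Given $\pi$ and $\pi'$, \textit{mark} each row independently. A row $i\in I$ with edges $(i,j,s)$ and $(i,j',s')$ is marked with probability
$$\underline w(I,j,s)\,\underline w(I,j',s')\,e^{\beta\Phi(i,j,s)+\beta\Phi(i,j',s')}.$$
At each column, number the two edges $1$ and $2$ at random. Then erase the colours, and merge the marked rows of each cell into a single vertex, its \textit{hub}. Let $\cU$ consist of the set of marked rows and of the resulting graph, with the signs and the numbering retained.

In $\cU$, the columns and the unmarked rows have degree $2$. Suppressing them gives a multigraph $\Gamma$ on the hubs, whose edges correspond to paths in $\cU$. A cycle of $\cU$ which meets no hub is regarded as a loop at the first hub. We orient the red edges towards their column and the blue edges away from it. This defines an Eulerian orientation of $\Gamma$, which determines the colours.

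\begin{Lem}\label{lem_uniform}
Given $\cU$, this Eulerian orientation is uniform. Given also the orientation, the red edges at each hub are attached to its marked rows by a uniform bijection, and so are the blue edges. All these bijections are independent.
\end{Lem}

\begin{proof}
The probability of a configuration is proportional to a product over the rows. A marked row $i\in I$ contributes $\underline w(I,j,s)\,\underline w(I,j',s')$. An unmarked row contributes $e^{-\beta\Phi(i,j,s)-\beta\Phi(i,j',s')}$ minus this quantity. Neither expression depends on the colours, and the first does not depend on $i\in I$. Hence all configurations giving rise to $\cU$ are equally likely. Such a configuration consists of an Eulerian orientation and two bijections at each hub, and the number of bijections does not depend on the orientation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_pos} for $b>n^{1/100}$]
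We give a \textit{mean energy} to each edge of $\cU$. For an edge at an unmarked row, it is its energy. For an edge at a hub, it is the average of $\Phi(i,j,s)$ over the marked rows $i$ of the cell. Let $\Sigma$ be the sum of all mean energies, and let $F_e$ be their alternating sum along the path $e$ of $\Gamma$. With $\Delta=\sum_e\epsilon_eF_e$, we have
\begin{equation}\label{eq_decomp}
X=\tfrac12(\Sigma+\Delta)+Y,\qquad X'=\tfrac12(\Sigma-\Delta)+Y',
\end{equation}
where $Y$ and $Y'$ are the fluctuations caused by the red and the blue bijections.

Suppose that $\pi$ and $\pi'$ are tame. By (\ref{eq_tame}), each row is unmarked with probability at most $C\beta Rh\leq n^{-\delta/2}$. Thus, w.o.p., no cycle of $\pi\cup\pi'$ has more than $\log n$ consecutive unmarked rows. Moreover, the columns counted in Lemma \ref{lem_res} involve pairwise distinct rows. By Chernoff's bound, w.o.p.\ at least half of them have both rows marked, and so give edges of $\Gamma$ between consecutive hubs. It follows that $\cU$ is w.o.p.\ \textit{good}, in the following sense:
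\begin{itemize}
\item $\Gamma$ satisfies the hypotheses of Lemma \ref{lem_euler} with $k=\lfloor bn^{-60\delta}\rfloor$, $D=n^{2\delta}$ and $m=4hD$;
\item $|F_e|\leq CR^2\log n$ for each of the at most $n$ edges $e$ of $\Gamma$;
\item the energy of each edge at a hub varies by at most $CRh$ over the rows of the cell.
\end{itemize}
For these values $\zeta$ is negligible, since $mD^2/k\leq Cn^{65\delta}$, whereas $k/D^2\geq\frac12n^{1/100-64\delta}$.

Take $T=n^{\delta/10}/(\sqrt n\,b^2)$. For good $\cU$ and $|t|\leq T$, we have $|tF_e|\leq1/(4D)$. Lemmas \ref{lem_uniform} and \ref{lem_euler} give
\begin{equation}\label{eq_posDelta}
\E\big[e^{\ii t\Delta}\mid\cU\big]\geq\exp\big(-Ct^2nb^4\log^6n\big)-5\zeta.
\end{equation}
Next, consider a sum $\sum_{p=1}^qz_{p,\varpi(p)}$, where $\varpi\in S_q$ is uniform, $\sum_{p'}z_{p,p'}=0$ for all $p$, and $|z_{p,p'}|\leq z$. It has mean zero and variance at most $2qz^2$. By Lemma \ref{lem_uniform}, the conditional second moments of $Y$ and $Y'$ are therefore at most $Cn(Rh)^2$ for good $\cU$. Combining (\ref{eq_two}) and (\ref{eq_decomp}), we obtain for $|u|,|t|\leq T$
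$$\phi(u+t)\phi(u-t)=\E\Big[\mathbf 1_{\cU\text{ good}}\;e^{\ii u\Sigma}\;\E\big[e^{\ii t\Delta}\mid\cU\big]\Big]+O\big(T\sqrt n\,Rh\big).$$
By (\ref{eq_posDelta}), replacing the inner expectation by its positive part causes a negligible error. This proves (2) with $\eta=Cn^{-9\delta/10}\log n$.

Taking $u=0$ and using (\ref{eq_posDelta}) again, we find $t_0\geq c/(\sqrt n\,b^2\log^3n)$. So $T/t_0\leq Cn^{\delta/10}\log^3n$, and $\eta(T/t_0)^3\to0$. The other two assertions of (1) follow from Proposition \ref{prop_fourier}, since $nb^4T^2=n^{\delta/5}$ and $\beta\leq1$.
\end{proof}

\section{A local limit theorem}\label{sec_llt}

We need the following characterisation of Gaussian functions.

\begin{Th}[Hudson \cite{Hudson}]\label{thm_hudson}
Let $f\in L^2(\R)$ be nonzero. Assume that its Wigner function
$$(t,z)\longmapsto\int f(t+u)\overline{f(t-u)}\,e^{-\ii uz}\,du$$
is nonnegative on $\R^2$. Then $f(t)=\exp(-c_2t^2+c_1t+c_0)$ almost everywhere, for some complex numbers $c_0,c_1,c_2$ with $\mathrm{Re}\,c_2>0$.
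\end{Th}

Write $p(N)=\P(X=N)$ and $\nabla p(N)=p(N+1)-p(N)$. Let $g$ be the standard normal density.

\begin{Th}\label{thm_llt}
Let $0\leq\beta\leq\frac45\log n$. Let $\mu$ be any median of $X$, and put $\tau=\sqrt{2\log2}/t_0$. Then $\tau\to\infty$, and for $k=0,1,2$,
$$\sup_{N\in\mathbb Z}\Big|\tau^{k+1}\nabla^kp(N)-g^{(k)}\Big(\frac{N-\mu}{\tau}\Big)\Big|\longrightarrow0.$$
\end{Th}

\begin{proof}
Take $T$ and $\eta$ as in Proposition \ref{prop_pos}. Then $t_0\to0$ and $\eta\to0$. The Fourier transform of a positive measure has its largest modulus at $0$, and $\phi(t)\phi(-t)=|\phi(t)|^2$. So $|\phi(u+t)\phi(u-t)|\leq|\phi(t)|^2+2\eta$ for $|u|,|t|\leq T$. In particular,
\begin{equation}\label{eq_double}
|\phi(2t)|\leq|\phi(t)|^2+2\eta\qquad(|t|\leq T).
\end{equation}

(1) \textit{Tightness.} Fix $j\geq1$. If $|t|\leq2^{-j}t_0$, then $|\phi(2^jt)|\geq\frac12$, and (\ref{eq_double}) gives $|\phi(t)|\geq2^{-2^{-j}}-o(1)$. Since $|\phi|^2$ is the characteristic function of $X-X'$, the variables $t_0(X-X')$ are tight. By the symmetrisation inequality, so are the variables $t_0(X-\mu)$.

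\smallskip
(2) \textit{The limit.} Let $f$ be the characteristic function of a subsequential limit of $t_0(X-\mu)$, so that $|f(1)|=\frac12$. By Proposition \ref{prop_pos}, for every $t\in\R$ the function
$$u\longmapsto f(u+t)f(u-t)=f(t+u)\overline{f(t-u)}$$
is a pointwise limit of positive definite functions, hence is positive definite. In particular $|f(t+u)f(t-u)|\leq|f(t)|^2$. Being continuous, $|f|$ is therefore log-concave, and so $|f(t)|\leq2^{-|t|}$ for $|t|\geq1$. Thus $f\in L^2(\R)$, and the positive definite functions above are continuous and integrable. Their Fourier transforms are then nonnegative, which is the hypothesis of Theorem \ref{thm_hudson}. Hence the limit law is Gaussian. It has median $0$ and $|f(1)|=\frac12$, so $f(t)=2^{-t^2}$. This does not depend on the subsequence. Therefore $(X-\mu)/\tau$ converges in law to a standard normal variable.

\smallskip
(3) \textit{Inversion.} By (2), we have $|\phi|\leq\frac14$ on $[2t_0,4t_0]$ for large $n$. Using (\ref{eq_double}) and induction on $j\geq1$, we get $|\phi(t)|\leq2^{-2^j}+5\eta$ for $2^jt_0\leq t\leq\min(T,2^{j+1}t_0)$. Hence
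$$|\phi(t)|\leq2^{-|t|/2t_0}+5\eta\qquad(2t_0\leq|t|\leq T).$$
Now consider the formula
$$\nabla^kp(N)=\frac1{2\pi}\int_{-\pi}^{\pi}(e^{-\ii t}-1)^ke^{-\ii Nt}\phi(t)\,dt.$$
The range $|t|\geq T$ is negligible. The term $5\eta$ contributes $O(\eta T^{k+1})=o(t_0^{k+1})$. After the substitution $t=t'/\tau$, the result follows from (2) by dominated convergence.
\end{proof}

\begin{Cor}\label{cor_local}
In the setting of Theorem \ref{thm_llt}, if $N-\mu=o(\tau)$, then
$$p(N)\sim\frac1{\tau\sqrt{2\pi}}\qquad\text{and}\qquad\frac{a(N-1)a(N+1)}{a(N)^2}=1-\frac{1+o(1)}{\tau^2}.$$
\end{Cor}

\begin{proof}
The ratio is unchanged when $a$ is replaced by $p$. We have
$$p(N-1)p(N+1)-p(N)^2=p(N)\nabla^2p(N-1)-\nabla p(N)\nabla p(N-1),$$
while $g'(0)=0$ and $g''(0)=-g(0)$.
\end{proof}

\section{The distribution of the atomic length}\label{sec_main}

\subsection{Log-concavity}

If $q=e^{-\beta}\leq n^{-4/5}$, then (\ref{eq_Z}) gives $\sum_ja(j)(2q)^j\leq(1-2q)^{-n}$. Hence
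\begin{equation}\label{eq_tail}
a(j)q^j\leq2^{-j}e^{3n^{1/5}}\qquad\text{for all }j.
\end{equation}

\begin{Th}\label{thm_lc}
For all $M$ and $\eps$, there exists $r_0$ with the following property. If $W$ is an irreducible Weyl group of rank at least $r_0$ and $\la$ is $(M,\eps)$-admissible, then
$$a(N)^2>a(N-1)\,a(N+1)\qquad\text{for all }0<N<L.$$
In particular $\la$ is ideal, and $a(0)<a(1)<\dots<a(\lfloor L/2\rfloor)$.
\end{Th}

\begin{proof}
By symmetry, we may assume $N\leq L/2$. If $N\leq n^{1/4}$, Lemma \ref{lem_small} gives
$$\frac{a(N)^2}{a(N-1)a(N+1)}=\Big(1+\frac1N\Big)\big(1+O(N^2/n)\big)>1.$$

Assume now that $N>n^{1/4}$. For $\beta=0$, the law of $X$ is symmetric about $L/2$, so $\P(X<N)\leq\frac12$. For $\beta=\frac45\log n$, we have $\P(X\leq N)\to1$ by (\ref{eq_tail}). Choose the least $\beta\geq0$ such that $\P(X\leq N)\geq\frac12$. Then $\beta\leq\frac45\log n$, and by continuity $N$ is a median of $X$. Corollary \ref{cor_local} now shows that the desired inequality cannot fail along any sequence $(W,\la,N)$ with $n\to\infty$.

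The inequality forces $a(N)>0$ for $0<N<L$, and $a(0)=a(L)=1$. The ratios $a(N+1)/a(N)$ thus decrease strictly. Together with $a(N)=a(L-N)$, this gives the last assertion.
\end{proof}

\begin{Cor}\label{cor_main}\
\begin{enumerate}
\item[(1)] The distribution of the atomic length $\sL$ is strictly log-concave for all but finitely many irreducible Weyl groups.
\item[(2)] For large $n$, the distribution of Spearman's rank correlation on $S_n$ is strictly log-concave, and in particular unimodal.
\item[(3)] Fix $M$. Among the $M^r$ weights with labels in $\{1,\dots,M\}$, the proportion which are ideal and have a strictly log-concave distribution tends to $1$ as $r\to\infty$.
\end{enumerate}
\end{Cor}

\begin{proof}
For (1) and (2), take $\la=\rho$. For (3), a proportion $1-o(1)$ of these weights are $(M,1/2M)$-admissible, by the law of large numbers.
\end{proof}

\subsection{An asymptotic formula}

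As $\beta$ goes from $0$ to $\infty$, the mean $-(\log Z)'(\beta)$ decreases strictly from $L/2$ to $0$. So for $0<N\leq L/2$ there is a unique $\beta\geq0$ for which it equals $N$. Let $\sigma^2=(\log Z)''(\beta)$ be the corresponding variance.

\begin{Th}\label{thm_asymp}
As $N\to\infty$ with $N\leq L/2$, uniformly in $W$ and in the $(M,\eps)$-admissible weight $\la$, we have
$$a(N)\sim\frac{Z(\beta)\,e^{\beta N}}{\sigma\sqrt{2\pi}}\qquad\text{and}\qquad\frac{a(N-1)a(N+1)}{a(N)^2}=1-\frac{1+o(1)}{\sigma^2}.$$
\end{Th}

\begin{proof}
Note that $n\to\infty$, since $N\leq Cn^3$.

Suppose first that $\beta\leq\frac45\log n$. By Theorem \ref{thm_llt}, the values of $p$ near $\mu\pm2\tau$ are less than half of its values near $\mu$. Since $p$ is log-concave by Theorem \ref{thm_lc}, this yields $p(j)\leq C\tau^{-1}e^{-c|j-\mu|/\tau}$ for all $j$. The first two moments of $(X-\mu)/\tau$ therefore converge to those of the normal law. In other words $N-\mu=o(\tau)$ and $\sigma\sim\tau$, and Corollary \ref{cor_local} applies.

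Suppose now that $q=e^{-\beta}<n^{-4/5}$. By Lemma \ref{lem_small},
$$a(j)q^j=\frac{(\kappa q)^j}{j!}\big(1+O(n^{-1/2})\big)\qquad(j\leq n^{1/4}),$$
where $\kappa q\leq n^{1/5}$. By (\ref{eq_tail}), larger values of $j$ contribute negligibly to $Z(\beta)$ and to the moments. Comparing with the Poisson law of mean $\kappa q$, we find $Z(\beta)\sim e^{\kappa q}$, $N=\kappa q+o(1)$ and $\sigma^2\sim N$. The first formula is then Stirling's formula, and the second follows from Lemma \ref{lem_small}.
\end{proof}

\begin{Rem}\
\begin{enumerate}
\item[(1)] Some lower bound on the rank is necessary, by Example \ref{exa_small}. Our proof uses a compactness argument and gives no explicit value of $r_0$.
\item[(2)] Many labels must equal $1$ for Theorem \ref{thm_lc} to hold. If $\kappa$ labels equal $1$ and the others equal $2$, then $a(1)=\kappa$ and $a(2)\geq r-\kappa$. Log-concavity thus fails as soon as $\kappa^2<r-\kappa$. We do not know whether the condition $\kappa\geq\eps r$ can be relaxed to $\kappa\geq C\sqrt r$.
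\item[(3)] Weights with vanishing labels are not covered, and the classification of all ideal weights remains open. For such weights the typical displacement varies along the Dynkin diagram, so the single scale $b$ would have to be replaced by a local one.
\end{enumerate}
\end{Rem}

\end{document}
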